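\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it{Proof.} \hskip 2pt}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\UH{\mathbb{H}}
\def\cR{\mathcal{R}}
\def\im{\mathrm{Im}\,}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large\bf Lecture Hall $P$-Partitions and Series-Parallel Posets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $P$ be a finite poset, and let $s$ assign a positive integer to each
element of $P$. The $s$-lecture hall order polytope of Br\"and\'en and Leander
is the order polytope of $P$ stretched by the factor $s(p)$ in each coordinate
$p$. Its $h^*$-polynomial is real-rooted when $P$ is a chain, by a theorem of
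Savage and Visontai, and when $P$ is series-parallel and $s\equiv1$, by a
theorem of Wagner. Jochemko and Menon asked whether Wagner's theorem holds for
every $s$, and they proved that it does for rooted trees. We show that the
answer is negative, with a counterexample of width two on $16$ elements and a
counterexample of height four. On the other hand, by summing $P$-partitions
over labelings, we prove real-rootedness for all series-parallel posets of
height at most three, for every $s$ and every labeling. Hence the width and the
height of the counterexamples are the least possible. We also find a labeled
series-parallel poset for which the Neggers--Stanley conjecture fails.
\end{abstract}

\section{Introduction}

Lecture hall $P$-partitions were defined by Br\"and\'en and Leander \cite{BL}
as a common extension of lecture hall partitions and Stanley's $P$-partitions.
Let $P$ be a poset with $n$ elements, let
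$\omega\colon P\to\{1,2,\ldots,n\}$ be a bijection, called a labeling, and let
$s$ be a map from $P$ to the positive integers. A $(P,\omega,s)$-partition is a
map $z$ on $P$ such that
\begin{itemize}
\item[(1)] $z(p)\in\frac{1}{s(p)}\Z$ for every $p\in P$;
\item[(2)] $z(p)\leq z(q)$ if $p<_Pq$;
\item[(3)] $z(p)<z(q)$ if $p<_Pq$ and $\omega(p)>\omega(q)$.
\end{itemize}
Write $\Omega(N)$ for the number of such maps with values in $[0,N]$. The
polynomial $A_{P,\omega,s}(t)$ is defined by
\begin{equation}\label{defA}
\frac{A_{P,\omega,s}(t)}{(1-t)^{n+1}}=\sum_{N\geq0}\Omega(N)\,t^N .
\end{equation}
The labeling is natural if it is order-preserving. In this case we drop
$\omega$ from the notation, and $A_{P,s}(t)$ is the $h^*$-polynomial of the
$s$-lecture hall order polytope
\[
\mathcal{O}(P,s)=\left\{f\in\R^P\,\Big|\ 0\leq \frac{f(p)}{s(p)}\leq1
\text{ for all }p,\ \ \frac{f(p)}{s(p)}\leq\frac{f(q)}{s(q)}
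\text{ for }p<_Pq\right\}.
\]

When $P$ is a chain, Savage and Schuster \cite{SS} identified $A_{P,s}(t)$ with
the ascent polynomial of $s$-inversion sequences, and Savage and Visontai
\cite{SV} proved that it is real-rooted. When $s\equiv1$, the polynomial
$A_{P,\omega,s}(t)$ counts the linear extensions of $(P,\omega)$ by descents,
and the Neggers--Stanley conjecture asserted its real-rootedness. This was
disproved by Br\"and\'en \cite{Br-counter}, and by Stembridge \cite{Stem} for
natural labelings.

A poset is series-parallel if it can be built from single points by disjoint
unions $P\sqcup Q$ and ordinal sums $P\oplus Q$, where in $P\oplus Q$ every
element of $P$ lies below every element of $Q$. Wagner \cite{W1,W2} proved the
Neggers--Stanley conjecture for naturally labeled series-parallel posets. The
same holds for labelings such that, in each ordinal sum, the labels of one
summand are all smaller than those of the other, see Br\"and\'en \cite{Br-op}.

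Br\"and\'en and Leander \cite[Section 5]{BL} asked for which posets and which
$s$ the polynomial in \eqref{defA} is real-rooted. They showed that the
property is preserved by disjoint unions, and they established it for ordinal
sums of antichains when $s$ is constant on each antichain. Recently, Jochemko
and Menon \cite{JM} proved it for rooted trees with arbitrary $s$, and raised
the question of extending Wagner's theorem to $s$-lecture hall order polytopes.

\begin{ques}[\mdseries{\cite{JM}}]\label{question}
Is $A_{P,s}(t)$ real-rooted for every series-parallel poset $P$ and every $s$?
\end{ques}

In this paper, we answer Question \ref{question} in the negative. The height of
a poset is the largest number of elements in a chain, and its width is the
largest number of elements in an antichain.

\begin{thm}\label{neg}
There are a series-parallel poset $P$ and a map $s$ such that $A_{P,s}(t)$ has
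a nonreal zero. The poset can be chosen
\begin{itemize}
\item[(a)] of width two, with $16$ elements; or
\item[(b)] of height four.
\end{itemize}
\end{thm}

The width in (a) cannot be lowered, by the theorem of Savage and Visontai. Our
second result shows that the height in (b) cannot be lowered either.

\begin{thm}\label{pos}
If $P$ is a series-parallel poset of height at most three, then
$A_{P,\omega,s}(t)$ is real-rooted for every $\omega$ and every $s$.
\end{thm}

Our counting resembles the method by which Chen, Guo, Guo, Huang and Liu
\cite{CGGHL} proved a conjecture of Savage and Visontai on signed
multipermutations. They wrote a descent polynomial as a sum over labelings of a
forest and passed to bounded $P$-partitions, where the sum becomes a product of
linear factors. We also work throughout with such products. In Section 2, we
choose $P$ and $s$ so that the product has a double zero in a scaling limit.
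One further relation of $P$ then moves this zero off the real line. In Section
3, we keep the two bounds of the $P$-partitions as variables and follow the
linear factors as these bounds move.

The same arguments give two further results. We show that the Neggers--Stanley
conjecture fails for a labeled series-parallel poset of height four, so that
some condition on the labeling is needed even when $s\equiv1$. We also prove
real-rootedness for a class of posets of unbounded height that properly
contains the rooted forests.

\section{Proof of Theorem \ref{neg}}

In this section, we construct the two posets of Theorem \ref{neg} and then a
labeled poset with $s\equiv1$. All three have the form
\begin{equation}\label{shape}
P=(\{v\}\sqcup Q)\oplus(\{w\}\sqcup Q').
\end{equation}
In each case, a rescaling of the generating function leaves eight kinds of
configurations on $Q\oplus Q'$. In four of them, the relation $v<_Pw$ excludes
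exactly one pair of values of $v$ and $w$, and in the other four it excludes
none. Spoiling a real-rooted limit by a single relation is an idea of
Br\"and\'en \cite{Br-counter}, whose posets are not series-parallel.

We shall use the following criterion. The examples obtained from it work for
all sufficiently large parameters, and we do not compute the thresholds.

\begin{thm}\label{crit}
Let $F_1,F_2,\ldots$ be power series that converge for $|t|<1$, and let $c_r$
and $q_r$ be positive numbers with $q_r\to\infty$. Suppose that
$c_rF_r(T/q_r)$ tends to $T^eZ(T)$ uniformly on compact sets, where
\[
Z(T)=\alpha X^3-\beta X^2-\gamma X-\delta,
\]
$X$ is a nonconstant real affine function of $T$, and
$\alpha,\beta,\gamma,\delta$ are positive numbers with $\gamma^2<4\beta\delta$.
Then $F_r$ has a nonreal zero for all large $r$.
\end{thm}

\pf The cubic is negative for $X\leq0$. By Descartes' rule of signs, it has
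exactly one positive zero $X$, counted with multiplicity. So $Z$ has a nonreal
zero, and the assertion follows from Hurwitz's theorem. \qed

\medskip
\noindent\textit{Proof of Theorem \ref{neg}(a).}
In \eqref{shape}, let $Q$ be the chain $p_1<\cdots<p_6$ and let $Q'$ be the
chain $p_7<\cdots<p_{14}$. For a positive integer $L$, set $s(v)=2$, $s(w)=3$
and
\begin{align*}
(s(p_1),\ldots,s(p_6))&=(4L^3,\ 1,\ 3L^2,\ 3,\ 48L,\ 3),\\
(s(p_7),\ldots,s(p_{14}))&=(4,\ 4L,\ 2,\ 2L,\ 2,\ 2L^3,\ 1,\ 5L^3).
\end{align*}
For a map $z$ counted by $\Omega(N)$, write $z_i=z(p_i)$ and put
\begin{gather*}
k_1=z_2,\qquad k_2=3(z_4-z_2),\qquad k_3=3(z_6-z_4),\qquad k_4=4(z_9-z_7),\\
k_5=2(z_{11}-z_9),\qquad k_6=2(z_{13}-z_{11}),\qquad k_7=N-z_{13},\qquad
\ell=N-k_1-k_7 .
\end{gather*}
These are nonnegative integers, and the only restriction on them is
$z_6\leq z_7$, that is,
\begin{equation}\label{knap}
4k_2+4k_3+3k_4+6k_5+6k_6\leq12\,\ell .
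\end{equation}
Once they are fixed, the values $z_1,z_3,z_5,z_8,z_{10},z_{12},z_{14}$ can be
chosen independently. Hence the number of maps with given
$k_1,\ldots,k_7,\ell$ equals
\begin{equation}\label{prod}
(1+4L^3k_1)\,(1+5L^3k_7)\,W\,\nu,
\end{equation}
where
\[
W=(1+L^2k_2)(1+16Lk_3)(1+Lk_4)(1+Lk_5)(1+L^3k_6),
\]
and $\nu$ is the number of pairs $(z(v),z(w))\in\frac12\Z\times\frac13\Z$ with
\[
0\leq z(v)\leq z_7,\qquad z_6\leq z(w)\leq N,\qquad z(v)\leq z(w).
\]

We compute the limit of $L^{-2}\sum_N\Omega(N)(T/L^3)^N$ as $L\to\infty$. By
\eqref{prod}, we have $\Omega(N)\leq C(N+1)^{16}L^{14}$ for an absolute
constant $C$. So the sum over $N\geq5$ tends to zero uniformly on compact sets,
and only finitely many terms \eqref{prod} remain.

The factor $(1+4L^3k_1)L^{-3k_1}$ tends to $4^{k_1}$ if $k_1\leq1$, and to zero
otherwise. The factor containing $k_7$ behaves in the same way. We claim that
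the degree of $W$ in $L$ is at most $3\ell+2$, with equality in exactly two
cases:
\begin{itemize}
\item[] Case 1: $\ell=1$ and $(k_2,\ldots,k_6)=(1,0,0,0,1)$, where $W\sim L^5$;
\item[] Case 2: $\ell=2$ and $(k_2,\ldots,k_6)=(1,1,1,1,1)$, where $W\sim16L^8$.
\end{itemize}
Since $\deg W\leq8$, the inequality is strict for $\ell\geq3$, and it is also
strict for $\ell=0$. For $\ell=2$, degree $8$ requires $k_2,\ldots,k_6\geq1$,
and \eqref{knap} then gives Case 2. Now let $\ell=1$. If $k_6=0$, then
$k_2,\ldots,k_5$ cannot all be positive, so $\deg W\leq4$. If $k_6\geq1$, then
at most one of $k_2,\ldots,k_5$ is positive. Thus $\deg W\leq5$, and equality
gives Case 1. This proves the claim.

It remains to find $\nu$ in the two cases. Let $i=k_1$ and $j=k_7$. In Case 1,
we have $z_6=i+\frac13$, $z_7=i+\frac12$ and $N=i+j+1$. The condition
$z(v)\leq z(w)$ excludes only the pair $(z_7,z_6)$, so that
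\[
\nu=(2+2i)(3+3j)-1 .
\]
In Case 2, we have $z_6=i+\frac23$, $z_7=i+\frac34$ and $N=i+j+2$. Now
$z(v)\leq i+\frac12<z_6$, so that
\[
\nu=(2+2i)(5+3j).
\]
Therefore the limit is $TZ(T)$, where
\begin{align*}
Z(T)&=\sum_{i,j\in\{0,1\}}(4T)^i(5T)^j
\big((2+2i)(3+3j)-1+16T(2+2i)(5+3j)\big)\\
&=5+99T+460T^2+160T(1+8T)^2 .
\end{align*}
With $X=1+8T$, this becomes
\[
16\,Z(T)=320X^3-205X^2-32X-3 .
\]
Since $32^2<4\cdot205\cdot3$, Theorem \ref{crit} and \eqref{defA} show that
$A_{P,s}(t)$ has a nonreal zero for all large $L$. \qed

\medskip
To lower the height, we replace large values of $s$ by large antichains, and we
count interior lattice points. Let $\Omega^\circ(N)$ be the number of strictly
order-preserving maps $z$ from $P$ to the open interval $(0,N)$ with
$z(p)\in\frac1{s(p)}\Z$. The Ehrhart--Macdonald reciprocity law for
$\mathcal{O}(P,s)$, see \cite[Section 4.6]{EC1}, states that
\begin{equation}\label{recip}
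\sum_{N\geq1}\Omega^\circ(N)\,t^N=\frac{t^{n+1}A_{P,s}(1/t)}{(1-t)^{n+1}} .
\end{equation}

\noindent\textit{Proof of Theorem \ref{neg}(b).}
In \eqref{shape}, let $Q=B_1\oplus B_2$ and $Q'=B_3\oplus B_4$, where
$B_1,B_2,B_3,B_4$ are antichains with $m$, $M$, $2M$ and $m$ elements,
respectively. Choose $b\in B_1$, and set
\[
s(v)=s(w)=2,\qquad s(b)=4,\qquad s=3\text{ on }B_2\cup B_3,\qquad
s=1\text{ elsewhere}.
\]
By Dirichlet's approximation theorem, we may let $m$ and $M$ tend to infinity
in such a way that $18^M/2^m\to2$.

For a map $z$ counted by $\Omega^\circ(N)$, let $x$ be its largest value on
$B_1\setminus\{b\}$ and let $y$ be its smallest value on $B_4$. These are
integers with $0<x<y<N$. Write
\[
x=1+i,\quad N-y=1+j,\quad y-x=1+k,\quad
\max_{B_2}z=x+\frac p3,\quad \min_{B_3}z=y-\frac q3 .
\]
Then $i,j,k\geq0$, $p,q\geq1$, $p+q\leq3k+2$ and $N=i+j+k+3$. At most
\[
16N^3(1+i)^{m-1}(1+j)^m(pq^2)^M
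\]
maps have these parameters. Their contribution to
$2^{3m}\sum_N\Omega^\circ(N)(T/2^m)^N$ has absolute value at most
\begin{equation}\label{dom}
16N^3|T|^N\left(\frac{1+i}{2^i}\right)^{m-1}\left(\frac{1+j}{2^j}\right)^{m}
\left(\frac{pq^2}{18^k}\right)^{M}\left(\frac{18^M}{2^m}\right)^{k}.
\end{equation}

We have $1+i\leq2^i$, with equality only for $i\leq1$. We also have
$pq^2\leq18^k$, with equality only for
\[
(k,p,q)=(0,1,1)\qquad\text{and}\qquad(k,p,q)=(1,2,3).
\]
This is immediate for $k\leq1$, and for $k\geq2$ it follows from
$pq^2\leq4(3k+2)^3/27<18^k$. Thus the first three fractions in \eqref{dom} are
at most $1$, and they decay exponentially in $i$, $j$ and $k$. The last
fraction is eventually less than $3$. For $T$ in a given disc, replacing the
exponents $m-1$, $m$ and $M$ by a large constant therefore gives a summable
majorant. So we may pass to the limit term by term, and only the cases of
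equality survive.

In each of these cases, all but a vanishing proportion of the maps satisfy
$\min_{B_2}z=x+\frac13$. Then $z(b)$ has $5+4i$ possible values, and the
elements other than $b,v,w$ can be placed in
$(1+o(1))\,2^{i(m-1)}2^{jm}18^{kM}$ ways. If $k=0$, then $z(v)<x+\frac23$ and
$z(w)>x+\frac13$. The condition $z(v)<z(w)$ excludes only
$z(v)=z(w)=x+\frac12$, which leaves $(3+2i)(3+2j)-1$ pairs. If $k=1$, then
$z(v)<x+1$ and $z(w)>x+\frac23$, and all $(3+2i)(4+2j)$ pairs are allowed.
Hence the limit is $T^3Z(T)$, where
\begin{align*}
Z(T)&=\sum_{i,j\in\{0,1\}}\frac{5+4i}{2^i}\,T^{i+j}
\big((3+2i)(3+2j)-1+2T(3+2i)(4+2j)\big)\\
&=40+133T+108T^2+30T(2+3T)^2 .
\end{align*}
With $X=2+3T$, we get
\[
3\,Z(T)=30X^3-24X^2-11X-2 .
\]
Since $11^2<4\cdot24\cdot2$, the assertion follows from Theorem \ref{crit} and
\eqref{recip}. \qed

\medskip
The role of $s$ in the above proof can be taken over by a labeling.

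\begin{thm}\label{labeled}
There is a labeled series-parallel poset $(P,\omega)$ of height four such that
$A_{P,\omega,s}(t)$ has a nonreal zero for $s\equiv1$.
\end{thm}

\pf In \eqref{shape}, take
\[
Q=B_1\oplus(B_2\sqcup\{b\}),\qquad Q'=(B_3\sqcup\{c\})\oplus B_4,
\]
where $B_1,B_4$ are antichains with $2M$ elements and $B_2,B_3$ are antichains
with $M+1$ elements. Assign the labels in increasing order to
\[
B_3,\quad B_4,\quad b,\quad w,\quad v,\quad c,\quad B_1,\quad B_2 .
\]
For a map $z$ counted by $\Omega(N)$, put $i=\max_{B_1}z$ and
$N-j=\min_{B_4}z$. Since $i<z(b)\leq z(c)<N-j$, we have $N=i+j+k+2$ with
$k\geq0$. The values on $B_2$ are smaller than $z(c)$, so they lie in
$[i,i+k]$. The values on $B_3$ are larger than $z(b)$, so they lie in
$[i+2,i+k+2]$. Hence at most
\[
(N+1)^6\big((1+i)(1+j)(1+k)\big)^{2M}
\]
maps have given $i,j,k$. As in the previous proof, the limit of
$4^{2M}\sum_N\Omega(N)(T/4^M)^N$ can be taken term by term, and only
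$i,j,k\in\{0,1\}$ contribute.

If $k=0$, then $z$ equals $i$ on $B_2$, equals $i+1$ at $b$ and $c$, and equals
$i+2$ on $B_3$. The remaining conditions are $z(v)\leq i+1\leq z(w)$ and
$z(v)<z(w)$, which give $(2+i)(2+j)-1$ pairs. If $k=1$, then almost all of the
$4^{M+1}$ choices on $B_2\cup B_3$ use both available values on each of the two
antichains. For these, $z(b)=i+1$ and $z(c)=i+2$, and the conditions
$z(v)\leq i+1$ and $z(w)\geq i+2$ give $(2+i)(2+j)$ pairs. So the limit is
$T^2Z(T)$, where
\[
Z(T)=(1+4T)(2+3T)^2-(1+T)^2 .
\]
With $X=2+3T$, we have $9Z(T)=12X^3-16X^2-2X-1$, and Theorem \ref{crit}
applies. \qed

\section{Proof of Theorem \ref{pos}}

In this section, we count $(P,\omega,s)$-partitions with values in a variable
interval $(x,y)$. We show that, for suitable posets, the argument of the
resulting generating function moves monotonically with each endpoint. This is
a form of the interlacing method of Savage and Visontai \cite{SV}. The new
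ingredient is Theorem \ref{key}, which treats both endpoints at once for an
antichain with arbitrary $s$.

We first remove ties. Choose $\varepsilon>0$ so that $y_*=(n+1)\varepsilon$ is
less than $1/\prod_ps(p)$, and set
\[
\Lambda_p=\frac1{s(p)}\,\Z+\varepsilon\,\omega(p).
\]
These sets are pairwise disjoint, contain no integers, and have period one. For
an induced subposet $Q$ of $P$ and $x<y$, let $K_Q(x,y)$ be the number of
strictly order-preserving maps $z\colon Q\to(x,y)$ with $z(p)\in\Lambda_p$ for
all $p$. This number is $1$ if $Q$ is empty. Set $K_Q(x,y)=0$ for $x\geq y$,
and define
\[
F_Q(x,y)=\sum_{N\in\Z}K_Q(x,y+N)\,t^N .
\]
Then $F_Q(x+1,y)=tF_Q(x,y)$ and $F_Q(x,y+1)=t^{-1}F_Q(x,y)$. Adding
$\varepsilon\omega$ to a $(P,\omega,s)$-partition, we see that
\begin{equation}\label{AF}
\frac{A_{P,\omega,s}(t)}{(1-t)^{n+1}}=F_P(0,y_*).
\end{equation}

Suppose that $Q$ has $d$ elements, that $x<y\leq x+1$, and that $x$ lies in no
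$\Lambda_p$ with $p\in Q$. A choice of residues
$c(p)\in\Lambda_p\cap(x,x+1)$ is a labeling of $Q$ by distinct real numbers,
and $z-c$ is an ordinary $P$-partition for this labeling. We decompose these
$P$-partitions according to linear extensions, as in \cite[Section 3.15]{EC1},
and sum over all labelings, as in \cite{CGGHL}. This gives
\begin{equation}\label{sum}
F_Q(x,y)=\frac1{(1-t)^{d+1}}\sum_{c}\sum_{\pi}t^{\mathrm{des}(c,\pi)},
\end{equation}
where $\pi=\pi_1\cdots\pi_d$ ranges over the linear extensions of $Q$, and
$\mathrm{des}(c,\pi)$ is the number of $i\in\{1,\ldots,d\}$ with
$c(\pi_i)\geq c(\pi_{i+1})$, under the convention $c(\pi_{d+1})=y$. In
particular, the numerator has nonnegative coefficients and degree at most $d$,
and $K_Q(x,y+N)$ is a polynomial in $N$ of degree $d$ for $N\geq0$.

Under disjoint unions, the numbers $K_Q$ are multiplied. To handle this, we
need Br\"and\'en's refinement \cite{Br-op} of Wagner's theorem on Hadamard
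products \cite{W1}. We include a short proof of the form that we use. Let $\UH$
denote the open upper half-plane.

\begin{thm}[\mdseries{\cite{W1,Br-op}}]\label{had}
Let $f$ and $g$ be nonzero complex polynomials, and let $d=\deg g$. Suppose
that $\sum_{N\geq0}f(N)t^N$, as a rational function, has no zeros in $\UH$, and
that all zeros of $(1-t)^{d+1}\sum_{N\geq0}g(N)t^N$ are real and nonpositive.
Then $\sum_{N\geq0}f(N)g(N)t^N$ has no zeros in $\UH$.
\end{thm}

\pf The substitution $u=t/(1-t)$ maps $\UH$ onto itself. If
$f(N)=\sum_ka_k\binom Nk$, then $\sum_Nf(N)t^N=(1+u)E_f(u)$, where
$E_f(u)=\sum_ka_ku^k$. With $V=u(1+u)$, we have Wagner's formula
\[
E_{fg}(u)=\sum_{k\geq0}\frac{E_f^{(k)}(u)\,E_g^{(k)}(u)}{k!^2}\,V^k .
\]
It can be checked on the formal series $f=(1+\alpha)^N$ and $g=(1+\beta)^N$,
for which both sides equal $1/(1-(\alpha+\beta+\alpha\beta)u)$. Thus
$E_{fg}(u)$ is the coefficient of $X^d$ in the polynomial
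\[
W(X)=E_f(u+X)\cdot X^dE_g(u+V/X).
\]
By hypothesis, $E_g$ has degree $d$, and each of its zeros has the form $-\rho$
with $0\leq\rho\leq1$. For $u\in\UH$, we have
\[
\frac V{u+\rho}=u+1-\rho-\frac{\rho(1-\rho)}{u+\rho}\in\UH .
\]
Hence $W$ has degree at least $d$, and all its zeros lie in the open lower
half-plane. By the Gauss--Lucas theorem, $W^{(d)}(0)\neq0$. \qed

\medskip
Let $\cR$ be the set of real rational functions of $t$ that are finite and
positive on $(0,1)$ and have no zeros or poles in $\UH$. For $F\in\cR$, let
$\arg F$ be the continuous argument on $\UH\cup(0,1)$ that vanishes on $(0,1)$.
All inequalities between arguments are meant to hold throughout $\UH$. By
continuity, for $F,G\in\cR$,
\begin{equation}\label{test}
\im(G/F)\geq0\text{ on }\UH\quad\Longrightarrow\quad\arg F\leq\arg G .
\end{equation}

Let $S\subseteq\R$ be a set of period one. A family $(D(x))_{x\in S}$ in $\cR$
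is called a \emph{decreasing spiral} if $D(x+1)=t^{-1}D(x)$ and $\arg D(x)$ is
weakly decreasing in $x$. Similarly, $(G(x))_{x\in S}$ is an \emph{increasing
spiral} if $G(x+1)=tG(x)$ and $\arg G(x)$ is weakly increasing in $x$. If $D$
and $G$ are such families and $S\cap[0,1)$ is finite and nonempty, then
\begin{equation}\label{pair}
\sum_{x\in S\cap[0,1)}D(x)\,G(x)\in\cR .
\end{equation}
Indeed, between two points of $S\cap[0,1)$, the arguments of $D$ and $G$ change
in opposite directions, each by at most $\arg t$. So all terms lie in a sector
of angle $\arg t<\pi$.

We next record what Theorem \ref{had} gives for an antichain $B$ with $d$
elements. For $x,y$ as in \eqref{sum} and $N\geq0$, we have
\begin{equation}\label{anti}
K_B(x,y+N)=\prod_{p\in B}s(p)\,(N+\alpha_p),\qquad
\alpha_p=\frac{|\Lambda_p\cap(x,y)|}{s(p)}\in[0,1].
\end{equation}
Hence $F=F_B(x,y)$ belongs to $\cR$. Write $\vartheta=t\,\frac{d}{dt}$, so that
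a factor $N+\alpha$ corresponds to the operator $\vartheta+\alpha$. By
\eqref{sum},
\begin{equation}\label{kappa}
\kappa=\frac{\vartheta F}{F}=\sum_{i=1}^e\frac t{t+r_i}+\frac{(d+1)\,t}{1-t},
\end{equation}
where $e\leq d$ and $r_i\geq0$. In particular, $\kappa$ maps $\UH$ into $\UH$.
We shall use the standard fact that a real rational function with this mapping
property has only real simple zeros and poles, has negative residues, has
positive derivative on the real line, and is $O(|t|)$ at infinity.

\begin{thm}\label{key}
Let $B$ be an antichain with at least two elements, let $w\in B$, and let $y^-$
and $y^+$ lie just below and just above a point $y_0\in\Lambda_w$. Let $\eta$
be either $\lambda$ or $\lambda t$, where $\lambda\geq0$. Then
\[
G(x)=F_B(x,y^-)+\eta\,F_B(x,y^+)
\]
is an increasing spiral on $\R\setminus\bigcup_{p\in B}\Lambda_p$.
\end{thm}

\pf The function $G(x)$ is positive for $0<t<1$, satisfies $G(x+1)=tG(x)$, and
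changes only when $x$ crosses a point $x_0\in\Lambda_v$ with $v\in B$. We may
assume that $y_0-1<x_0\leq y_0$. Let $x^-$ and $x^+$ lie just below and just
above $x_0$. By \eqref{test}, it suffices to show that $G(x^-)$ and $G(x^+)$
have no zeros in $\UH$ and that $\im(G(x^+)/G(x^-))\geq0$ there.

Let $F=F_{B\setminus\{v,w\}}(x^-,y^+)$, and let $\kappa$ be given by
\eqref{kappa}. For a real number $b$, put
\[
g=\kappa+b+\frac1{s(w)}\cdot\frac{\eta}{1+\eta}.
\]
This function maps $\UH$ into $\UH$.

Suppose first that $v=w$. Then \eqref{anti} gives, for a suitable $b$,
\[
G(x^+)=s(w)(1+\eta)F\,g,\qquad G(x^-)=s(w)(1+\eta)F\,\big(g+1/s(w)\big).
\]
This includes the case $x_0=y_0$, with $b=-1/s(w)$, because then the other
elements of $B$ make the coefficient of $t^0$ in $F$ vanish. The required
properties follow from $\im g>0$.

Now suppose that $v\neq w$. Let $a$ and $b$ be the numbers $\alpha_v$ and
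$\alpha_w$ in \eqref{anti} for the interval $(x^+,y^-)$. Since the interval
$(x^+,y^+)$ has length less than one, we have $0\leq b\leq1-1/s(w)$. Using
\[
(\vartheta+a)(\vartheta+b)F=\big((\kappa+a)(\kappa+b)+\vartheta\kappa\big)F,
\]
we obtain
\begin{align*}
G(x^+)&=s(v)s(w)(1+\eta)F\,g\,(\Phi+a),\\
G(x^-)&=s(v)s(w)(1+\eta)F\,g\,\big(\Phi+a+1/s(v)\big),
\end{align*}
where
\[
\Phi=\kappa+\frac{t\kappa'}{g}.
\]
So it remains to prove that $\Phi$ maps $\UH$ into $\UH$. We do this by
examining its poles, which lie among the zeros of $g$ and the poles of
$\kappa$.

By \eqref{kappa}, we have $\kappa>0$ on $(0,1)$ and $\kappa<-1$ on
$(1,\infty)$. Since $0\leq g-\kappa\leq1$ for $t>0$, every zero $t_0$ of $g$
satisfies $t_0\leq0$. The residue of $g-\kappa$ at its possible pole is
negative, so every pole of $\kappa$ is a pole of $g$. Hence $\Phi$ has at most
a simple pole at a zero $t_0$ of $g$, with residue
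$t_0\kappa'(t_0)/g'(t_0)\leq0$.

At a pole $t_0$ of $\kappa$, the residue of $\kappa$ is $mt_0$, where $m$ is
the order of $F$ at $t_0$. Here either $t_0<0$ and $m\geq1$, or $t_0=1$ and
$m\leq-1$. Let $\gamma\leq mt_0<0$ be the residue of $g$. Then $\Phi$ has at
most a simple pole at $t_0$, with residue
\[
t_0\left(m-\frac{mt_0}{\gamma}\right),\qquad\text{where}\quad
0<\frac{mt_0}\gamma\leq1 .
\]
This residue is nonpositive, and it is negative for $t_0=1$.

Finally, as $t\to\infty$, we have $\kappa=O(1)$ and $t\kappa'=O(1/|t|)$. Also
$1/g=O(|t|)$, because $-1/g$ maps $\UH$ into $\UH$. Thus $\Phi$ is bounded at
infinity, and its partial fraction expansion shows that $\im\Phi>0$ on $\UH$.
\qed

\medskip
To deal with ordinal sums, we classify maps by their largest value. For a
nonempty subposet $Q$, let $S_Q$ be the union of the sets $\Lambda_p$ over the
maximal elements $p$ of $Q$. For such a $p$ and $x\in\Lambda_p$, set
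$D_Q(x)=F_{Q\setminus\{p\}}(0,x)$. Then
\begin{equation}\label{osum}
F_{Q\oplus Q'}(0,y)=\sum_{x\in S_Q\cap[0,1)}D_Q(x)\,F_{Q'}(x,y).
\end{equation}
We say that $Q$ is \emph{regular} if $(F_Q(0,y))_{y\in\R}$ is a decreasing
spiral, and \emph{strongly regular} if $(D_Q(x))_{x\in S_Q}$ is a decreasing
spiral. The empty poset is regular.

\begin{thm}\label{closure}
The following statements hold for every $\omega$ and every $s$.
\begin{itemize}
\item[(1)] If $Q$ is regular, then $Q\oplus\{p\}$ is strongly regular.
\item[(2)] A strongly regular poset is regular.
\item[(3)] A nonempty antichain is strongly regular.
\item[(4)] If $Q$ and $Q'$ are regular, then so is $Q\sqcup Q'$.
\item[(5)] If $Q$ is strongly regular and $B$ is an antichain, then $Q\oplus B$
is regular.
\end{itemize}
\end{thm}

\pf (1) This holds because $D_{Q\oplus\{p\}}(x)=F_Q(0,x)$ for $x\in\Lambda_p$.

(2) Taking $Q'$ to be empty in \eqref{osum}, we get
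\[
(1-t)F_Q(0,y)=\sum_{x\in S_Q\cap[y-1,y)}D_Q(x).
\]
When $y$ crosses a point $y_0\in S_Q$, the term $D_Q(y_0-1)$ is replaced by
$D_Q(y_0)$. These two numbers bound a sector of angle $\arg t$ that contains
all the other terms. So the sum is nonzero, and its argument weakly decreases.

(3) Let $B$ be an antichain. By (1), we may assume that $|B|\geq2$. Each
$D_B(x)$ lies in $\cR$. Let $x<x'$ be consecutive points of $S_B$ with $0<x<1$,
say $x\in\Lambda_p$ and $x'\in\Lambda_q$. If $p=q$, then $D_B(x)=D_B(x')$.
Otherwise, with $F=F_{B\setminus\{p,q\}}(0,x)$, we have
\[
D_B(x)=s(q)(\vartheta+\beta)F,\qquad D_B(x')=s(p)(\vartheta+\alpha)F,
\]
where $\beta=|\Lambda_q\cap(0,x)|/s(q)$ and $\alpha=|\Lambda_p\cap(0,x')|/s(p)$.
Now $x'=\beta+\varepsilon\omega(q)$, while the first point of $\Lambda_p$ after
$x'$ is $\alpha+\varepsilon\omega(p)$. By the choice of $\varepsilon$, this
forces $\alpha\geq\beta$. Hence $(\kappa+\beta)/(\kappa+\alpha)$ has
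nonnegative imaginary part on $\UH$, and \eqref{test} gives
$\arg D_B(x')\leq\arg D_B(x)$.

(4) We may assume that $Q$ and $Q'$ are nonempty. By \eqref{sum} and Theorem
\ref{had}, each $F_{Q\sqcup Q'}(0,y)$ lies in $\cR$. Let $y^-,y^+\in(0,1)$ lie
just below and just above a point of $\Lambda_p$, where $p\in Q$, say. Then
$K_{Q'}(0,y^-+N)=K_{Q'}(0,y^++N)$. Since $Q$ is regular, the argument of
$F_Q(0,y^-)/F_Q(0,y^+)$ lies between $0$ and $\arg t$. So for every
$\zeta\in\UH$, the function $F_Q(0,y^-)+\zeta F_Q(0,y^+)$ has no zeros in
$\UH$. By Theorem \ref{had}, the same is true of
$F_{Q\sqcup Q'}(0,y^-)+\zeta F_{Q\sqcup Q'}(0,y^+)$. This means that
$F_{Q\sqcup Q'}(0,y^-)/F_{Q\sqcup Q'}(0,y^+)$ has nonnegative imaginary part on
$\UH$, and \eqref{test} applies.

(5) For $|B|\leq1$, use (1) and (2). Let $|B|\geq2$, take $y^-$ and $y^+$ as in
Theorem \ref{key}, and put $F^\pm=F_{Q\oplus B}(0,y^\pm)$. By \eqref{osum},
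\eqref{pair} and Theorem \ref{key},
\[
F^-+\lambda F^+\in\cR\qquad\text{and}\qquad F^-+\lambda tF^+\in\cR
\]
for all $\lambda\geq0$. Taking $\lambda=0$ and varying $y_0$, we see that every
$F_{Q\oplus B}(0,y)$ lies in $\cR$. Moreover, neither $F^+/F^-$ nor $tF^+/F^-$
takes a negative value on $\UH$. So the harmonic function
$\varphi=\arg F^+-\arg F^-$ satisfies
\[
-\pi<\varphi<\pi-\arg t .
\]
Its upper limit is therefore at most zero at each point of the negative axis.
It tends to zero at each point of the positive axis, where $F^+/F^-$ is
positive by \eqref{sum}. The maximum principle for bounded harmonic functions
gives $\varphi\leq0$. \qed

\medskip
We can now complete the proof of Theorem \ref{pos}.

\medskip
\noindent\textit{Proof of Theorem \ref{pos}.}
By \eqref{AF}, we must show that $F_P(0,y_*)\in\cR$. In view of Theorem
\ref{had}, we may assume that $P$ is connected. The case of a single point is
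clear, so let $P=Q\oplus Q'$ with $Q$ and $Q'$ nonempty.

Give the dual poset $P^*$ the same map $s$ and the labeling $n+1-\omega$. The
reflection $z\mapsto y_*-z$ carries the sets $\Lambda_p$ of $P$ to those of
$P^*$. Hence, for every subposet $R$,
\begin{equation}\label{dual}
F_R(x,y_*)=F_{R^*}(0,y_*-x).
\end{equation}
In particular, $F_P(0,y_*)=F_{P^*}(0,y_*)$. The heights of $Q$ and $Q'$ add up
to at most three. Passing to $P^*$ if necessary, we may thus assume that $Q$ is
an antichain and that $Q'$ has height at most two.

Each connected component of $(Q')^*$ is a point or an ordinal sum of two
antichains. So $(Q')^*$ is regular by Theorem \ref{closure}, and \eqref{dual}
shows that $F_{Q'}(x,y_*)$ is an increasing spiral in $x$. Since $Q$ is
strongly regular, \eqref{osum} and \eqref{pair} yield $F_P(0,y_*)\in\cR$. \qed

\medskip
Theorem \ref{closure} also applies to posets of larger height. Let
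$\mathcal{U}$ be the smallest class of posets that contains every ordinal sum
of two antichains, and is closed under disjoint unions and under the operations
$Q\mapsto Q\oplus\{p\}\oplus B$, where $B$ is an antichain. All antichains here
may be empty. Taking them all to be empty, we obtain the rooted forests with
the roots on top. Thus the following result contains the theorem of Jochemko
and Menon \cite{JM} on the $h^*$-polynomials of rooted trees.

\begin{thm}
Let $Q,R\in\mathcal{U}$, and let $P$ be one of $Q$, $Q^*$ and
$Q\oplus\{p\}\oplus R^*$. Then $A_{P,\omega,s}(t)$ is real-rooted for every
$\omega$ and every $s$.
\end{thm}

\pf By Theorem \ref{closure}, every poset in $\mathcal{U}$ is regular. Together
with \eqref{AF} and \eqref{dual}, this settles the cases $P=Q$ and $P=Q^*$. In
the third case, $Q\oplus\{p\}$ is strongly regular, and $F_{R^*}(x,y_*)$ is an
increasing spiral by \eqref{dual}. The assertion follows from \eqref{osum} and
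\eqref{pair}. \qed

\begin{thebibliography}{99}

\bibitem{Br-op}
P. Br\"and\'en, On operators on polynomials preserving real-rootedness and the
Neggers--Stanley conjecture, J. Algebraic Combin. 20 (2004), 119--130.

\bibitem{Br-counter}
P. Br\"and\'en, Counterexamples to the Neggers--Stanley conjecture, Electron.
Res. Announc. Amer. Math. Soc. 10 (2004), 155--158.

\bibitem{BL}
P. Br\"and\'en and M. Leander, Lecture hall $P$-partitions, arXiv:1609.02790.

\bibitem{CGGHL}
W.Y.C. Chen, A.J.X. Guo, P.L. Guo, H.H.Y. Huang and T.Y.H. Liu, $s$-Inversion
sequences and $P$-partitions of type $B$, arXiv preprint, 2013.

\bibitem{JM}
K. Jochemko and K. Menon, Weighted lattice point enumeration in lecture hall
order polytopes, arXiv:2609.17250.

\bibitem{SS}
C.D. Savage and M.J. Schuster, Ehrhart series of lecture hall polytopes and
Eulerian polynomials for inversion sequences, J. Combin. Theory Ser. A 119
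(2012), 850--870.

\bibitem{SV}
C.D. Savage and M. Visontai, The $s$-Eulerian polynomials have only real roots,
Trans. Amer. Math. Soc. 367 (2015), 1441--1466.

\bibitem{EC1}
R.P. Stanley, Enumerative Combinatorics, Vol. 1, second edition, Cambridge
University Press, 2012.

\bibitem{Stem}
J.R. Stembridge, Counterexamples to the poset conjectures of Neggers, Stanley,
and Stembridge, Trans. Amer. Math. Soc. 359 (2007), 1115--1128.

\bibitem{W1}
D.G. Wagner, Total positivity of Hadamard products, J. Math. Anal. Appl. 163
(1992), 459--483.

\bibitem{W2}
D.G. Wagner, Enumeration of functions from posets to chains, European J.
Combin. 13 (1992), 313--324.

\end{thebibliography}

\end{document}
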